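\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The densities of two-way prime races in $\F_q[T]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show, for any fixed prime power $q$ other than an odd power of $2$, that the densities of two-way prime races in $\F_q[T]$ are dense in $[0,1]$. When $q$ is a square, this remains true for races whose $L$-functions have no real zeros in the critical strip.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$, and let $\chi$ be a Dirichlet character of $\F_q[T]$. For a root of unity $a$, write $\pi(N;\chi,a)$ for the number of monic irreducible polynomials $P$ with $\deg P\le N$ and $\chi(P)=a$. The race between two values $a,a'$ of $\chi$ is described by the set
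$$\mathcal P_{\chi;a,a'}=\{N\ge1:\ \pi(N;\chi,a)>\pi(N;\chi,a')\}.$$
A basic problem is to decide which densities such a set can have.

Over the integers, what is known is conditional. Assuming the Generalized Riemann Hypothesis and the linear independence of the ordinates of the zeros, Rubinstein and Sarnak \cite{RS} proved that quadratic nonresidues lead residues on a set of logarithmic density greater than $1/2$. Under the same hypotheses Fiorilli \cite{Fi} found that these densities are dense in $[1/2,1]$. Ford, Konyagin and Lamzouri \cite{FKL} showed that certain hypothetical zeros off the critical line would make one contestant lead almost always.

In $\F_q[T]$ the Riemann Hypothesis is a theorem of Weil, but linear independence can fail. Cha \cite{Ch} carried the theory of \cite{RS} over to this setting, and gave examples in which the bias has the unexpected direction. More examples are due to Devin and Meng \cite{DM} and to Bailleul, Devin, Keliher and Li \cite{BDKL}, who also proved that reversed biases are rare. Extreme behaviour in races attached to elliptic curves was exhibited by Cha, Fiorilli and Jouve \cite{CFJ}. As far as we know, these works do not decide how strongly a bias can be reversed over a given field $\F_q$, or whether the absence of real zeros restricts the density at all.

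We prove that there is no such restriction.

\begin{thm}\label{main}
Suppose that $q$ is not an odd power of $2$, and let $0\le\alpha<\beta\le1$. There are a Dirichlet character $\chi$ of order $p$, modulo a power of $T$, and distinct $p$-th roots of unity $a,a'$, such that $\mathcal P_{\chi;a,a'}$ has a natural density lying in $(\alpha,\beta)$.

If $q$ is a square, we may also require that $a=1$ and that $L(s,\chi^t)\ne0$ for all real $0<s<1$ and all $1\le t<p$.
\end{thm}

{\bf Remarks.} For $q=4,16,64,\dots$ the character $\chi$ is quadratic. Thus Chebyshev's bias takes a dense set of values in $[0,1]$ over each of these fields. For odd $p$ the squares of primes favour neither contestant, and linear independence would give density $1/2$. Our contestants are cosets of a subgroup of index $p$. We obtain nothing for single residue classes or for odd powers of $2$, and we exclude real zeros only when $q$ is a square.

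For quadratic characters in odd characteristic our result is weaker, since it compares primes of one degree at a time. This is the form of the race considered in \cite{BDKL}.

\begin{thm}\label{quad}
Let $q$ be an odd square, $j\ge1$, $K=(2p)^j$ and $M=T^{q^K}-T+1$. For all $n$ outside a set of upper density at most $2^{-j}$, there are more monic irreducible $P$ of degree $n$ with $(M/P)=1$ than with $(M/P)=-1$.
\end{thm}

Our method also finds the most one-sided behaviour possible for the error term in the prime number theorem for a curve.

\begin{thm}\label{curve}
Let $C$ be a smooth, projective, geometrically irreducible curve of genus $g$ over $\F_q$, with $\zeta_C(1/2)\ne0$. The set of $n$ with $\#C(\F_{q^n})\le q^n+1$ has lower density at least $1/(2g+1)$. If $q$ is a power of $4$, equality holds for curves over $\F_q$ of arbitrarily large genus.
\end{thm}

The proofs use the fact, exploited in \cite{FKL} through the Fej\'er kernel, that zeros in arithmetic progression can produce a sum which has mean zero but is nearly always of one sign. Our zeros are those of the supersingular curves of van der Geer and van der Vlugt \cite{GV}. Propositions \ref{odd} and \ref{even} below are versions of the known character formula for the Weil representation on an anisotropic torus \cite{Ge}, and we give direct proofs. Standard facts on Gauss sums and quadratic forms are taken from \cite[Chapters 5 and 6]{LN}.

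\section{The construction of $\chi$}\label{sec:construction}

Let $\omega=\exp(2\pi i/p)$ and $\psi(z)=\omega^{\Tr_{\F_q/\F_p}z}$. Write $\Tr_n$ for the trace from $\F_{q^n}$ to $\F_q$, and put $\psi_n=\psi\circ\Tr_n$. For odd $q$, let $\eta$ be the quadratic character of $\F_q$.

Given $f\in\F_q[x]$ with $f(0)=0$, set
$$S_n(f)=\sum_{x\in\F_{q^n}}\psi_n(f(x)).$$
For $A\in\F_q[T]$ with $A(0)\neq0$, write $A=A(0)\prod_i(1-x_iT)$ and define
$$\chi_f(A)=\psi\Big(\sum_i f(x_i)\Big).$$
Since $-TA'/A=\sum_{j\ge1}(\sum_ix_i^j)T^j$, this is a Dirichlet character modulo $T^{1+\deg f}$, of order dividing $p$ (compare \cite{Ha}). We have $\chi_f^t=\chi_{tf}$ and
\begin{equation}\label{Lfunction}
L(s,\chi_f)=\exp\Big(\sum_{n\ge1}\frac{S_n(f)-1}{nq^{ns}}\Big)\qquad(\Re s>1).
\end{equation}

Put $b=q$ if $p$ is odd, and $b=\sqrt q$ if $p=2$. For a prime $e>b+1$, let
$$\ell(e)=\frac{b^e+1}{b+1}.$$
As $\ell(e)\equiv e\pmod{b+1}$, this integer is odd and coprime to $b+1$. Modulo any divisor of $b^e+1$ that does not divide $b+1$, the order of $b$ is $2e$. So a root of unity in $\overline{\F}_q$ whose order is such a divisor has degree $d(e)$ over $\F_q$, where $d(e)=2e$ for odd $p$ and $d(e)=e$ for $p=2$. In both cases $b^e=q^{d(e)/2}$. Also, every prime factor of $\ell(e)$ exceeds $2e$, whence
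\begin{equation}\label{phi}
\frac{\phi(\ell(e))}{\ell(e)}\ge1-\frac{\log b}{2\log(2e)}.
\end{equation}

Fix $0<\theta<1$, take a large prime $e$, and put $\ell=\ell(e)$. By \eqref{phi} there is an odd integer $k$ such that $h=kd(e)$ satisfies
\begin{equation}\label{height}
h\le\phi(\ell),\qquad h/\ell=\theta+o(1)\quad(e\to\infty).
\end{equation}
Next take primes $e<e_1<e_2\le2e_1$, with $e_1$ large in terms of $e$, and put
$$\ell_1=b^{e_1}+1,\qquad \ell_2=\ell(e_2).$$
Let $\mathcal Z\subset\overline{\F}_q$ consist of $k$ roots of unity of order $\ell$, no two conjugate over $\F_q$, together with one of order $\ell_1$ and one of order $\ell_2$. If $q\equiv3\pmod4$, we add one of order $4$.

We take $\chi=\chi_f$, where $f$ is the polynomial attached to $\mathcal Z$ by Proposition \ref{odd} or \ref{even}. In Proposition \ref{odd} we choose $\gamma=\sqrt q$ or $\gamma=i\sqrt q$, according as $q\equiv1$ or $3\pmod 4$.

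\section{Preliminary Results}

In the next two lemmas, implied constants may depend on everything except $n$ and $N$. Fix $c\in\F_p^*$. Let $\Delta_n$ be the number of primes of degree $n$ with $\chi_f(P)=1$, minus the number with $\chi_f(P)=\omega^c$. Put $v(n)=-1$ if $p=2$ and $n$ is even, and $v(n)=0$ otherwise.

\begin{lem}\label{explicit}
If $S_n(tf)\ll q^{n/2}$ for all $t\in\F_p^*$, then
$$n\Delta_n=\frac1p\sum_{t\in\F_p^*}(1-\omega^{-tc})S_n(tf)+v(n)q^{n/2}+O(q^{n/3}).$$
\end{lem}

\begin{proof}
The first term on the right counts the $x\in\F_{q^n}$ with $\psi_n(f(x))=1$, minus those with $\psi_n(f(x))=\omega^c$. The nonzero $x$ of degree $n$ are the reciprocal roots of the primes $P\ne T$ of degree $n$, and contribute $n\Delta_n$. If $n$ is even, the subfield $\F_{q^{n/2}}$ contributes
$$\frac1p\sum_{t\in\F_p^*}(1-\omega^{-tc})S_{n/2}(2tf).$$
This is $O(q^{n/4})$ for odd $p$, and equals $q^{n/2}$ for $p=2$. Only $O(q^{n/3})$ elements remain.
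\end{proof}

\begin{lem}\label{sign}
Suppose that $n\Delta_n=u(n)q^{n/2}+O(q^{n/3})$, where $u:\mathbb Z\to\mathbb R$ is periodic and not identically zero. Put
$$D(N)=\sum_{n\le N}\Delta_n,\qquad U(N)=\sum_{j\ge0}u(N-j)q^{-j/2}.$$
For large $N$, the sign of $D(N)$ is nonzero and periodic, and it agrees with the sign of $U(N)$ whenever $U(N)\ne0$.
\end{lem}

\begin{proof}
Restrict $N$ to a residue class modulo the period. Then the numbers $U_m=\sum_{j\ge0}j^mu(N-j)q^{-j/2}$ are constants, and $U_0=U(N)$. For each fixed $m_0$,
\begin{align*}
Nq^{-N/2}D(N)&=\sum_{0\le j\le N/2}\frac{u(N-j)q^{-j/2}}{1-j/N}+O(Nq^{-N/6})\\
&=\sum_{m=0}^{m_0}U_mN^{-m}+O(N^{-m_0-1}).
\end{align*}
The function $\sum_ju(N-j)z^j$ is analytic and not identically zero in $|z|<1$, so it vanishes to finite order at $q^{-1/2}$. Hence some $U_m$ is nonzero, and the first such gives the sign.
\end{proof}

Let $F$ denote the map $x\mapsto x^q$. By the normal basis theorem, $\F_{q^n}\cong\F_q[X]/(X^n-1)$ as a module in which $X$ acts as $F$.

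\begin{pro}\label{odd}
Let $q$ be odd and let $\gamma^2=\eta(-1)q$. Let $\zeta_1,\dots,\zeta_\nu\in\overline{\F}_q^*$ be pairwise nonconjugate over $\F_q$. Suppose that $\zeta_i$ has degree $2d_i$, and order $m_i>2$ dividing $q^{d_i}+1$. Then there is $f\in\F_q[x]$ with $f(0)=0$ such that, for all $n\ge1$ and $t\in\F_p^*$,
$$S_n(tf)=(-1)^{\nu-1}(\eta(t)\gamma)^n\prod_{i:\,m_i\mid n}(-q^{d_i}).$$
\end{pro}

\begin{proof}
Since $\zeta_i^{q^{d_i}}=\zeta_i^{-1}$, the conjugates of $\zeta_i$ form $d_i$ pairs $\{\zeta,\zeta^{-1}\}$. Taking the product over these pairs, put
$$r_i(X)=\prod(X+X^{-1}-\zeta-\zeta^{-1}).$$
For $\lambda\in\F_q^*$, let $r=\lambda r_1\cdots r_\nu=\sum_jc_jX^j$, so that $c_{-j}=c_j\in\F_q$. Define
$$f(x)=c_0x^2+2\sum_{j>0}c_jx^{q^j+1}.$$
The form $B(x,y)=\Tr_n(xy)$ is nondegenerate, $F$ is an isometry for it, and $\Tr_nf(x)=B(x,r(F)x)$.

Let $Q$ be the largest power of $p$ dividing $n$. Split the $n$-th roots of unity into minimal sets closed under conjugation and inversion. The corresponding primary components $V$ of $\F_{q^n}$ are mutually orthogonal and stable under $F$. Thus $S_n(f)$ and $S_n(x^2)$ are the products over $V$ of
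$$\Gamma_V=\sum_{x\in V}\psi(B(x,r(F)x))\qquad\text{and}\qquad \Gamma'_V=\sum_{x\in V}\psi(B(x,x)),$$
respectively. We compare these factors.

If $r(F)$ is invertible on $V$, then $\Gamma_V/\Gamma'_V=\eta(\det r(F)|_V)$. For the component belonging to $\pm1$, this is $\eta(r(\pm1)^Q)=\eta(r(\pm1))$. For any other such component the determinant is $(\prod r(\zeta))^{2Q}$, with one factor for each pair $\{\zeta,\zeta^{-1}\}$. That product lies in $\F_q$, so the ratio is $1$.

Otherwise $V$ belongs to some $\zeta_i$ with $m_i\mid n$. Write $d=d_i$. Then $\dim V=2dQ$, and $r_i(F)$ is self-adjoint and nilpotent of index $Q$ on $V$. The form $B(x,r(F)y)$ has a radical of dimension $2d$. It vanishes on $r_i(F)^{(Q-1)/2}V$, which contains the radical and has dimension $d(Q+1)$. So the form is hyperbolic modulo its radical, and
$$\Gamma_V=q^{2d}q^{d(Q-1)}=q^{d(Q+1)}.$$
On the other hand $\Gamma'_V=\pm q^{dQ}$. The map $F^Q$ is semisimple on $V$, and all its eigenvalues have order $m_i$. It therefore generates a group of $m_i$ isometries acting freely on $V\setminus\{0\}$, and $\Gamma'_V\equiv1\pmod{m_i}$. As $q^{dQ}\equiv-1\pmod{m_i}$ and $m_i>2$, we get $\Gamma'_V=-q^{dQ}$. Hence $\Gamma_V/\Gamma'_V=-q^{d}$.

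Let $G=S_1(x^2)$, so that $G^2=\eta(-1)q$. The Hasse--Davenport relation gives $S_n(x^2)=(-1)^{n-1}G^n$, and therefore
\begin{equation}\label{gauss}
S_n(f)=G^n\prod_{i:\,m_i\mid n}(-q^{d_i})\times
\begin{cases}\eta(r(1))& n\text{ odd},\\ -\eta(r(1)r(-1))& n\text{ even}.\end{cases}
\end{equation}
Now $r_i(1)r_i(-1)$ is the norm of $(\zeta_i-\zeta_i^{-1})^2$ from $\F_{q^{d_i}}$ to $\F_q$. It is a nonsquare, because $\zeta_i-\zeta_i^{-1}\notin\F_{q^{d_i}}$. Thus $\eta(r(1)r(-1))=(-1)^\nu$. Choose $\lambda$ so that $\eta(r(1))G=(-1)^{\nu-1}\gamma$, and apply \eqref{gauss} with $tr$ in place of $r$.
\end{proof}

\begin{pro}\label{even}
Let $q=b^2$ be even and let $\nu$ be odd. Let $\zeta_1,\dots,\zeta_\nu\in\overline{\F}_q^*$ be pairwise nonconjugate over $\F_q$. Suppose that $\zeta_i$ has odd degree $d_i$, and order $m_i>1$ dividing $b^{d_i}+1$. Then there is $f\in\F_q[x]$ with $f(0)=0$ such that, for all $n\ge1$,
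$$S_n(f)=q^{n/2}\prod_{i:\,m_i\mid n}(-b^{d_i}).$$
\end{pro}

\begin{proof}
Let $R=\sum_ja_jX^j$ be the product of the minimal polynomials of the $\zeta_i$. Its degree is odd, say $2m+1$. Since $\zeta_i^{-b}=\zeta_i^{q^{(d_i+1)/2}}$, its roots are permuted by $\zeta\mapsto\zeta^{-b}$. Hence $a_j^b=\mu a_{2m+1-j}$ for all $j$, for some $\mu$ with $\mu^{b+1}=1$. Such a $\mu$ is a $(b-1)$-th power in $\F_q^*$, so after scaling $R$ we may assume that $\mu=1$. Then
$$H(x,y)=\Tr_n\big(y^b\,F^{-m}R(F)x\big)$$
satisfies $H(y,x)^b=H(x,y)$, so it is a Hermitian form on the $\F_q$-space $\F_{q^n}$. Its radical is the kernel of $R(F)$, of dimension $\rho=\sum_{m_i\mid n}d_i$.

Put $f_0(x)=\sum_{j>m}a_jx^{b+q^{j-m}}$. Pairing the terms $j$ and $2m+1-j$, we find that $H(x,x)=z+z^b$ with $z=\Tr_nf_0(x)$. So $\psi_n(f_0(x))=\psi'(H(x,x))$, where $\psi'$ is the canonical additive character of $\F_b$. In a suitable basis $H(x,x)$ is a sum of $n-\rho$ norms, and
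$$\sum_{y\in\F_q}\psi'(y^{b+1})=1-(b+1)=-b.$$
Thus $S_n(f_0)=(-b)^{n-\rho}q^\rho=(-b)^{n+\rho}$.

In particular $S_1(f_0)=-b$, so $\psi(f_0(x_0))=-1$ for some $x_0\in\F_q$. The polynomial $f(x)=f_0(x+x_0)-f_0(x_0)$ has $S_n(f)=(-1)^nS_n(f_0)=b^n(-b)^\rho$. Since each $d_i$ is odd, this is the stated formula.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\chi=\chi_f$ be as in Section \ref{sec:construction}. Define $\tau=\tau_0\tau_1\tau_2$, where
$$\tau_0(n)=\begin{cases}-q^{h/2}&\ell\mid n,\\1&\ell\nmid n,\end{cases}
\qquad
\tau_j(n)=\begin{cases}-b^{e_j}&\ell_j\mid n,\\1&\ell_j\nmid n\end{cases}\quad(j=1,2).$$
Recall that $k$ is odd. By Propositions \ref{odd} and \ref{even}, for $t\in\F_p^*$,
\begin{equation}\label{sums}
\frac{S_n(tf)}{q^{n/2}\tau(n)}=
\begin{cases}
1& q\text{ a square},\\
\eta(t)^n& q\equiv1\ (\mathrm{mod}\ 4)\text{ not a square},\\
-(i\eta(t))^n& q\equiv3\ (\mathrm{mod}\ 4),\ 4\nmid n,\\
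q& q\equiv3\ (\mathrm{mod}\ 4),\ 4\mid n.
\end{cases}
\end{equation}
In particular $S_n(f)\ll q^{n/2}$, so $\chi$ is nonprincipal and has order $p$.

Take $c=1$ if $q$ is a square. Otherwise $\eta$ restricts to the Legendre symbol on $\F_p$, and we take for $c$ a quadratic nonresidue. In that case $\sum_{t\in\F_p^*}\eta(t)\omega^t$ equals $\sqrt p$ or $i\sqrt p$, according as $q\equiv1$ or $3\pmod4$. Lemma \ref{explicit} and \eqref{sums} now give
$$n\Delta_n=u(n)q^{n/2}+O(q^{n/3}),\qquad u=w\tau+v,$$
where $w$ has period $4$ and
$$(w(0),w(1),w(2),w(3))=
\begin{cases}
(1,1,1,1)& q\text{ a square},\\
(1,p^{-1/2},1,p^{-1/2})& q\equiv1\ (\mathrm{mod}\ 4)\text{ not a square},\\
(q,-p^{-1/2},1,p^{-1/2})& q\equiv3\ (\mathrm{mod}\ 4).
\end{cases}$$
Let $\kappa\in\{1,3/4\}$ be the proportion of positive values of $w$. For all $N$ we have
$$W(N):=\sum_{j\ge0}(w+v)(N-j)q^{-j/2}>0.$$
Indeed, in the first two cases $w+v$ is nonnegative and not identically zero. In the third, each negative term is outweighed by the term that follows it. Below, $c_0,C_0,C_1$ are positive constants depending only on $q$.

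We first omit the factors $\tau_1$ and $\tau_2$. Let $U^*$ be formed from $u^*=w\tau_0+v$ in the same way as $U$ is formed from $u$ in Lemma \ref{sign}. Write $N=m\ell+y$ with $0\le y<\ell$. Uniformly in $N$, as $e\to\infty$,
\begin{align*}
U^*(N)&=W(N)-(1+q^{h/2})q^{-y/2}\sum_{j\ge0}w((m-j)\ell)q^{-j\ell/2}\\
&=W(N)-q^{(h-y)/2}\big(w(m\ell)+o(1)\big).
\end{align*}
Suppose that $|y-h|\ge C_0$. Then $|U^*(N)|\ge c_0$, and $U^*(N)$ is negative exactly when $y<h$ and $w(m\ell)>0$. Since $\ell$ is odd, $m\ell$ is equidistributed modulo $4$. By \eqref{height}, the sets
\begin{equation}\label{sets}
\{N:U^*(N)\le-c_0\}\qquad\text{and}\qquad\{N:U^*(N)\ge c_0\}
\end{equation}
have densities $\kappa\theta+o(1)$ and $1-\kappa\theta+o(1)$.

Next, $u-u^*$ is supported on the multiples of $\ell_1$ and of $\ell_2$, and its absolute value is at most $q^{2+h/2+e_1+e_2}$. Put $J=h+2e_1+2e_2+C_1$, with $C_1$ a large integer. If none of $N,N-1,\dots,N-J$ is such a multiple, then $|U(N)-U^*(N)|<c_0$. The remaining $N$ have density at most
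$$(J+1)\Big(\frac1{\ell_1}+\frac1{\ell_2}\Big).$$
For fixed $e$ this tends to $0$ as $e_1\to\infty$, because $e_1<e_2\le2e_1$.

By Lemma \ref{sign}, the sets $\mathcal P_{\chi;1,\omega^c}$ and $\mathcal P_{\chi;\omega^c,1}$ have natural densities. By \eqref{sets}, these can be made as close as we wish to $1-\kappa\theta$ and $\kappa\theta$. As $\theta$ runs over $(0,1)$, the two numbers together cover $(0,1)$. When $q$ is a square we have $\kappa=1$, and the first alone does so.

It remains to exclude real zeros when $q$ is a square. The greatest common divisor of $b^{e_1}+1$ with $b^e+1$, and with $b^{e_2}+1$, is $b+1$. Hence $\ell_1$ is coprime to $\ell\ell_2$. Since
$$\sum_{n=1}^{\ell_1}\tau_1(n)=\ell_1-1-b^{e_1}=0,$$
the Chinese remainder theorem shows that $\tau$ has mean zero. Thus $\sum\tau(n)/n$ converges. From \eqref{Lfunction}, \eqref{sums} and Abel's theorem, we obtain
$$L(1/2,\chi^t)=(1-q^{-1/2})\exp\Big(\sum_{n\ge1}\frac{\tau(n)}n\Big)\ne0\qquad(1\le t<p).$$
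By Weil's theorem there is no other possible zero in $0<s<1$. \qed

\section{Proofs of Theorems \ref{quad} and \ref{curve}}

\begin{proof}[Proof of Theorem \ref{quad}]
Let $\eta_n$ be the quadratic character of $\F_{q^n}$, and let $G_n=\sum_z\eta_n(z)\psi_n(z)$. Put $d=(n,K)$ and $k=n/d$. We have $(k,2p)=1$ unless $2^{j+1}$ or $p^{j+1}$ divides $n$, and these exceptions have density at most $2^{-j}$. So assume that $(k,2p)=1$.

The map $x\mapsto x^{q^K}-x$ sends $\F_{q^n}$ onto the kernel of the trace to $\F_{q^d}$, with fibres of size $q^d$. Hence $M(x)$ takes each value of trace $k$ exactly $q^d$ times. Since $k$ is odd, $\eta_n$ restricts to $\eta_d$, and $G_n=G_d^k$ by the Hasse--Davenport relation. Since $q$ is a square, $\eta_d(-k)=1$ and $G_d^2=q^d$. Detecting the trace with additive characters, we get
\begin{align*}
\sum_{x\in\F_{q^n}}\eta_n(M(x))&=\sum_{y\in\F_{q^d}}\psi_d(-ky)\sum_{z\in\F_{q^n}}\eta_n(z)\psi_n(yz)\\
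&=\eta_d(-k)G_dG_n=q^{(n+d)/2}\ge3q^{n/2}.
\end{align*}
Proper subfields contain at most $q^{n/2}+O(q^{n/3})$ of the elements $x$. The others contribute $n\sum_{\deg P=n}(M/P)$, which is therefore positive for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curve}]
For the lower bound we use the familiar device of translating a positive quadrature formula (compare \cite{Yu}). The case $g=0$ is trivial. Otherwise write
$$E(n)=q^{-n/2}\big(q^n+1-\#C(\F_{q^n})\big)=\sum_{j=1}^{2g}z_j^n.$$
Here $|z_j|=1$, no $z_j$ equals $1$, and the multiset of the $z_j$ is closed under complex conjugation. The vectors $Z_n=(z_1^n,\dots,z_{2g}^n)$, $n\ge1$, span a real space of dimension at most $2g$.

If a real linear functional is nonnegative at every $Z_n$, its values form a nonnegative almost periodic sequence of mean zero, so they all vanish. Therefore $0$ lies in the convex hull of the $Z_n$. By Carath\'eodory's theorem, $\sum_{i=0}^{2g}\lambda_iZ_{n_i}=0$ for some $n_i\ge 1$ and some $\lambda_i\ge0$ with sum $1$. It follows that $\sum_i\lambda_iE(m+n_i)=0$ for all $m\ge0$. So for each $m$, one of the $2g+1$ numbers $E(m+n_i)$ is nonnegative. This gives the lower bound.

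Now let $q=b^2$ be even and let $e>b+1$ be prime. Apply Proposition \ref{even} to a single root of unity of order $m=b^e+1$, and let $C$ be the smooth projective model of $y^2+y=f(x)$. As $S_n(f)\ll q^{n/2}$, this double cover of the line is geometrically irreducible. It is unramified away from infinity, and so it must be ramified there. Thus $\#C(\F_{q^n})=q^n+1+S_n(f)$, and
$$E(n)=\sum_{j=1}^{m-1}\exp(2\pi ijn/m).$$
Hence $2g=m-1$ and $\zeta_C(1/2)\ne0$. Moreover $E(n)\ge0$ exactly when $2g+1$ divides $n$.
\end{proof}

\end{document}
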